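# Effect of General R-Parity Violation upon Unification Predictions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We bound the effect of all 45 trilinear R-parity violating (RPV) couplings of the MSSM upon the unification predictions, for arbitrary phases and flavour structure. Using the two-loop renormalisation group equations, we show that the sum of squares of each class of couplings obeys a closed differential inequality, which explicit couplings saturate. In particular, at small tan β the 27 couplings λ′ can together shift 1/α₃ by exactly three times as much as a single one, and no more. With a perturbative limit of about 3.5, the prediction for α₃(M_Z) can be lowered by at least 8% and by at most 13%. Earlier RPV analyses reached 5%. Three λ′ couplings can also give gauge and bottom-tau unification at the same time.

## 1 Introduction

The report of the 1997 LEP2 Searches working group [1] collects several separate studies. We take up the one in its section 5, where Allanach and Dreiner found that a large λ′₃₃₃ lowers the predicted α₃(M_Z) by up to 3% and allows bottom-tau unification at any tan β.

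The complete two-loop analysis was given by Allanach, Dedes and Dreiner [2], following ref. [3]. They switched on λ₃₂₃, λ′₃₃₃ and λ″₃₂₃ one at a time and obtained shifts of α₃ of up to 5%. Bilinear RPV gives a similar figure [4]. Sets of up to 13 couplings have been studied at one loop for their quasi-fixed points [5], and larger shifts of α₃ are known in models with extra matter [6, 7]. To our knowledge, no limit has been given on the shift which the full set of RPV couplings can produce.

That is the question addressed here. Section 2 writes the equations in a flavour covariant form. Section 3 proves the inequality and shows that it is sharp. Numerical limits follow in section 4, and examples with the top Yukawa coupling included are given in section 5.

The use of trace inequalities to bound Yukawa matrices at one loop goes back at least to ref. [8], and the functions 𝓔 and F below are those of ref. [9]. The new step is the control of three-index couplings, and of their interference, at two loops.

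## 2 R-parity Violation

### 2.1 The Couplings

As usual we combine H₁ and the three lepton doublets into 𝓛_α, α = 0,…,3. The trilinear superpotential is

$$W=Y^U_{jk}H_2Q_jU_k+Y^D_{\alpha jk}\mathcal L_\alpha Q_jD_k+\tfrac12Y^E_{\alpha\beta k}\mathcal L_\alpha\mathcal L_\beta E_k+\tfrac12Y^B_{ijk}U_iD_jD_k .\tag1$$

Here Y^D contains the down-type Yukawa matrix and λ′, Y^E contains the charged lepton Yukawa matrix and λ, and Y^B = λ″. We neglect the up and charm Yukawa couplings, so that Y^U has rank one. Bilinear terms do not enter the running of dimensionless couplings.

Each class X = U, D, E, B is a vector |X⟩ in the tensor product of the flavour spaces of its three legs, m = 1, 2, 3. We normalise it so that

$$N_X\equiv\langle X|X\rangle=\frac1{16\pi^2}\sum_{\rm independent\ couplings}|Y^X|^2 .$$

For a given leg m, the other two are called m′ and m″. Let ρ_m be the partial trace of |X⟩⟨X| over m′ and m″. It is a non-negative matrix of trace N_X.

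Class X contributes p_m = d_m ρ_m to the one-loop anomalous dimension of the field on leg m, with d_m given in Table 1. The sum of these contributions over all classes containing a field f is called P_f.

### 2.2 The Renormalisation Group Equations

We use s = ln(M_U²/μ²), which runs from 0 to s₀ at the sparticle scale M_S, and a_i = α_i/4π. Let c_f = Σ_i C_i(f) a_i, where the C_i are the quadratic Casimirs. The general two-loop formulae [10], quoted as Eqs. (2.10)–(2.12) of ref. [2], then read

$$\frac{d|X\rangle}{ds}=-\tfrac12(\gamma_1+\gamma_2+\gamma_3)|X\rangle,\tag2$$

$$\gamma_f=\sum_{X\ni f}d_m\,{\rm tr}_{m'm''}\big[(1+h_m-P_{m'}-P_{m''})|X\rangle\langle X|\big]-\gamma_f^{g}.\tag3$$

In each term of Eq. (3), m is one leg of X which carries f, and h_m = 2(c_{m′} + c_{m″} − c_m). The pure gauge part γ_f^g = 2c_f + O(a²) is a multiple of the unit matrix. We define G_X = Σ_m γ_m^g, whose leading term is 2Σ_m c_m.

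| X | legs | d_m | κ_m | h_m |
|---|---|---|---|---|
| U | H₂, Q, U | 3, 1, 2 | 3, 1, 2 | 16a₃/3 + 4a₁/15, 4a₁/5, 3a₂ − a₁/5 |
| D | 𝓛, Q, D | 3, 1, 2 | 3, 1, 2 | 16a₃/3 − 2a₁/15, 2a₁/5, 3a₂ + a₁/5 |
| E | 𝓛, 𝓛, E | 2, 2, 2 | 1, 1, 2 | 6a₁/5, 6a₁/5, 3a₂ − 3a₁/5 |
| B | U, D, D | 2, 4, 4 | 2, 2, 2 | 8a₃/3 − 4a₁/15, 8a₃/3 + 8a₁/15 (twice) |

*Table 1: Coefficients in Eqs. (3) and (7).*

We regard the gauge couplings as given functions of s. We assume that a₁ ≤ 4a₂, a₁ ≤ 4a₃ and G_X < 0.19, all of which hold comfortably below M_U. Then every h_m is non-negative.

### 2.3 The Unification Predictions

Write I_X = ∫₀^{s₀} N_X ds. Integrating the two-loop gauge equations [2] gives

$$\frac1{\alpha_i(M_S)}=\frac1{\alpha_U}+\frac1{4\pi}\Big[b_is_0+\sum_jb_{ij}\int_0^{s_0}a_j\,ds-\sum_XC_i^XI_X\Big],$$

where b_i = (33/5, 1, −3) and

$$C^U=(\tfrac{26}5,6,4),\quad C^D=(\tfrac{14}5,6,4),\quad C^E=(\tfrac{18}5,2,0),\quad C^B=(\tfrac{24}5,0,6).$$

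With α₁ and α₂ as inputs, the Yukawa contributions to the three predictions are

$$\Delta_Y\equiv\delta\alpha_3^{-1}=\frac{18I_U+30I_D+6I_E-66I_B}{28\pi},\tag4$$

$$\delta\ln M_U=\frac{-I_U-4I_D+2I_E+6I_B}{14},\tag5$$

$$\delta\alpha_U^{-1}=\frac{43I_U+46I_D+12I_E-6I_B}{28\pi}.\tag6$$

The R-parity conserving (RPC) parts agree with ref. [6]. The induced change in the b_ij term is of higher order. The task is therefore to bound the four integrals I_X.

### 2.4 Perturbativity

We require the following at every scale. For each class, and each unit vector in the flavour space of any one field, the squared couplings involving that field sum to at most y_*². In terms of operator norms this is

$$\|p_m\|\le\kappa_m x_*,\qquad x_*=\frac{y_*^2}{16\pi^2},\tag7$$

with κ_m given in Table 1. For a single coupling it reduces to the familiar |λ| ≤ y_*. We take x_* = 1/13, that is y_* ≈ 3.5.

## 3 The Calculation

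### 3.1 A Closed Inequality

By Eq. (2), the evolution acts on each leg by an invertible matrix, so the rank of ρ_m does not depend on s. Let n_m be any integer between this rank and the dimension of the flavour space.

We may always take n_m = 1 for class U, n_m = 4 on the 𝓛 legs, and n_m = 3 otherwise. If the Yukawa couplings of H₁ are neglected, as is appropriate at small tan β, we may take n_m = 3 on the 𝓛 legs too. Define

$$A=\sum_m\frac{d_m}{n_m},\qquad \bar h=\sum_m\frac{h_md_m}{n_m},\qquad \omega=\frac2A\sum_{m<m'}\frac{d_md_{m'}}{n_mn_{m'}} .$$

Our main result is that **every solution of Eqs. (2) and (3) obeying Eq. (7) satisfies, for each class X and whatever the other couplings are,**

$$\boxed{\ \frac{dN_X}{ds}\le N_X\Big[G_X-\bar h\,N_X-A\,N_X(1-\omega N_X)\Big]\ }\tag8$$

To prove this, write ⟨O⟩ = ⟨X|O|X⟩ and N = N_X. For another class Z, let γ_m^Z be its term in Eq. (3) for the field on leg m of X, and let p_m^Z be the one-loop part of that term. Eq. (2) gives dN/ds = −Σ_m Tr(ρ_m γ_m). Inserting Eq. (3) and P_m = p_m + Σ_{Z≠X} p_m^Z, we obtain

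$$\frac{dN}{ds}=G_XN-T_1-T_2,$$

where

$$T_1=\Big\langle\sum_m(1+h_m)p_m-2\sum_{m<m'}p_mp_{m'}\Big\rangle,$$

$$T_2=\sum_m\sum_{Z\ne X}\Big\{{\rm Tr}(\rho_m\gamma_m^Z)-\big\langle p_m^Z\,(p_{m'}+p_{m''})\big\rangle\Big\}.$$

Matrices on different legs commute, since they act on different tensor factors.

*Interference between classes.* Table 1 and Eq. (7) give ‖P_f‖ ≤ 4x_* for every field. They also give ‖p_{m′}‖ + ‖p_{m″}‖ ≤ 5x_* for every class.

If O is a non-negative operator on two legs of Z, then the partial trace of O|Z⟩⟨Z| over those legs is non-negative. Since h ≥ 0, it follows that γ_m^Z ≥ (1 − 8x_*) p_m^Z as matrices. The second term in T₂ is at most 5x_* Tr(ρ_m p_m^Z). Hence

$$T_2\ge(1-13x_*)\sum_m\sum_{Z\neq X}{\rm Tr}(\rho_mp_m^Z)\ge0 .\tag9$$

*Couplings within one class.* Restrict leg m to a subspace of dimension n_m which contains the support of ρ_m. On it, write

$$p_m=\bar p_m+\delta_m,\qquad \bar p_m=\frac{d_mN}{n_m}\le\|p_m\|,\qquad {\rm Tr}\,\delta_m=0 .$$

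Because ρ_m = p_m/d_m, we have

$$v_m\equiv\langle\delta_m\rangle=\frac{{\rm Tr}\,\delta_m^2}{d_m}\ge0,\qquad \langle\delta_m^2\rangle=\frac{{\rm Tr}(p_m\delta_m^2)}{d_m}\le\|p_m\|\,v_m .\tag{10}$$

Expanding T₁ about the mean values gives

$$T_1=N^2\big[\bar h+A(1-\omega N)\big]+\sum_mv_m\big(1+h_m-2\bar p_{m'}-2\bar p_{m''}\big)-2\sum_{m<m'}\langle\delta_m\delta_{m'}\rangle .$$

We now use 2δ_mδ_{m′} ≤ δ_m² + δ_{m′}² and Eq. (10). Each leg occurs in two pairs, so

$$T_1-N^2\big[\bar h+A(1-\omega N)\big]\ge\Big(1-2\sum_m\|p_m\|\Big)\sum_mv_m\ge(1-12x_*)\sum_mv_m\ge0 .\tag{11}$$

Eqs. (9) and (11) prove Eq. (8).

### 3.2 Couplings which Saturate the Bound

Eq. (7) implies N_X(0) ≤ N_*, where N_* = x_* min_m(n_m κ_m/d_m). Let N̄_X(s) solve Eq. (8) with an equals sign and N̄_X(0) = N_*. The comparison theorem for a single differential equation gives

$$N_X(s)\le\bar N_X(s),\qquad I_X\le\bar I_X\equiv\int_0^{s_0}\bar N_X\,ds .\tag{12}$$

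In every case of Table 2 below, AN_*(1 − ωN_*) > 0.19 > G_X. Therefore N̄_X never exceeds N_*.

Call a coupling *balanced* if all δ_m vanish. Such tensors are known in quantum information as locally maximally entangled states [11]. If one balanced class is present alone, Eq. (3) is a multiple of the unit matrix on each leg, so the running only rescales |X⟩. Then Eq. (8) is an equality, and Eq. (7) holds at all scales.

Balanced couplings exist in every case:

- Class U: the top Yukawa coupling.
- Class D with n_m = (3,3,3): λ′₁₃₁ = λ′₂₂₃ = λ′₃₁₂.
- Classes E and B with n_m = (3,3,3): couplings proportional to ε_ijk.
- Class E with n_m = (4,4,3): couplings proportional to the 't Hooft symbols η^k_{αβ}.
- Class D with n_m = (4,3,3): Y^D_{αjk} ∝ (M_α)_{jk}, where, in terms of matrix units,

$$M_0=e_{33},\quad M_1=\frac{e_{12}+e_{21}}{\sqrt2},\quad M_2=\frac{e_{13}+e_{31}+2e_{22}}{\sqrt6},\quad M_3=\frac{e_{23}+e_{32}+2e_{11}}{\sqrt6}.$$

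These four matrices are real, symmetric and orthonormal, and Σ_α M_α² is 4/3 times the unit matrix. Note that M₀ has rank one, as a dominant bottom Yukawa coupling requires.

**Each bound in Eq. (12) is therefore the best possible for the given gauge couplings.**

For class D with n_m = (3,3,3) we have A = 2 and ω = 11/9. Substituting N̄_D = 3x turns its equation into

$$\frac{dx}{ds}=x\big[G_D-(6+3\bar h)x+22x^2\big],\qquad x(0)=x_* .$$

This is the two-loop equation of a single λ′. So the largest contribution of all 27 couplings λ′ to Eqs. (4)–(6) is exactly three times that of one coupling. We also obtain the sum rule

$$\sum_{ijk}|\lambda'_{ijk}(M_S)|^2\le3\,\lambda'^{\,2}_{\max},$$

where λ′_max is the two-loop perturbativity limit on one coupling with all other Yukawa couplings set to zero.

### 3.3 Closed Forms

Define

$$\mathcal E_X(s)=\exp\int_0^sG_X\,ds',\qquad F_X=\int_0^{s_0}\mathcal E_X\,ds .$$

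Let ξ = N̄/(1 − ωN̄), and let Ī(s) be the integral of N̄ up to s. Then

$$\frac{d\ln\xi}{ds}=G_X+(\omega G_X-\bar h)\,\xi-A\bar N .$$

The combination ωG_X − h̄ is small and positive (Table 2). Put

$$A_-=A-\frac{\max_s(\omega G_X-\bar h)}{1-\omega N_*}.$$

Any smaller positive value of A₋ may also be used. Since (1 − ωN_*)ξ ≤ N̄ ≤ ξ, integration gives

$$N_*\,\mathcal E_X\,e^{-A\bar I(s)}\le\frac{d\bar I}{ds}\le\frac{N_*}{1-\omega N_*}\,\mathcal E_X\,e^{-A_-\bar I(s)} .$$

Integrating once more,

$$\frac1A\ln\big(1+AN_*F_X\big)\le\bar I_X\le\frac1{A_-}\ln\Big(1+\frac{A_-N_*F_X}{1-\omega N_*}\Big).\tag{13}$$

With one-loop Yukawa running the terms in ω and h̄ are absent, and the left-hand side is the exact maximum.

### 3.4 Trade-Off Between LQD and LLE Couplings

Classes D and E both lower α₃, but they compete for the 𝓛 doublets. This can be included when the Yukawa couplings are run at one loop, which is the order formally needed in Eq. (4).

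Let S = N_D + N_E/3, and let n = 3 or 4 be the number of active 𝓛 doublets, so that A_D = 1 + 3/n. We use G_E ≤ G_D and drop the non-negative terms involving Y^U and Y^B. This leaves

$$\frac{dS}{ds}\le G_DS-\tfrac13{\rm Tr}P_{\mathcal L}^2-{\rm Tr}(\rho_Q^D)^2-2\,{\rm Tr}(\rho_D^D)^2-\tfrac23{\rm Tr}(\rho_E^E)^2,$$

where the superscript gives the class and the subscript the field. The Cauchy–Schwarz inequality then gives

$$G_DS-\frac{dS}{ds}\ge\frac{(3N_D+2N_E)^2}{3n}+N_D^2+\tfrac29N_E^2\ge A_D\,S\,\big(N_D+\tfrac15N_E\big).$$

The last step follows by comparing coefficients. Those of N_D² agree. For N_D N_E we need 4/n ≥ 8A_D/15, and for N_E² we need 4/(3n) + 2/9 ≥ A_D/15. Both hold for n = 3 and n = 4.

Since N_D + N_E/5 ≤ S, integrating twice as before yields

$$30I_D+6I_E\le\frac{30}{A_D}\ln\big[1+A_DS(0)F_D\big].\tag{14}$$

Equality holds for balanced Y^D with no other couplings. At fixed S(0), therefore, LLE couplings cannot increase the maximum.

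## 4 The Results

For numerical values we take M_S = 1 TeV, s₀ = 60.7 and the reference trajectory

$$\alpha_i^{-1}(s)=25.7+\frac{b_is}{4\pi}.$$

This gives α_i⁻¹(M_S) = (57.6, 30.5, 11.2), close to the measured values. We keep G_X to order a. If G_X = Σ_i g_i^X a_i, then

$$\mathcal E_X=\prod_i\Big(\frac{\alpha_i(0)}{\alpha_i(s)}\Big)^{g_i^X/b_i}.$$

Its values at s/s₀ = ¼, ½, ¾, 1 are:

| X | ¼ | ½ | ¾ | 1 |
|---|---|---|---|---|
| U | 1.558 | 2.514 | 4.305 | 8.154 |
| D | 1.533 | 2.441 | 4.136 | 7.765 |
| E | 1.236 | 1.494 | 1.777 | 2.089 |
| B | 1.550 | 2.565 | 4.693 | 10.09 |

Simpson's rule gives the F_X of Table 2. The last column of that table depends on F_X only logarithmically: a 10% change in F_X moves it by 2–3%.

| X | n_m | A | ω | N_*/x_* | ωG_X − h̄ (coefficients of a₁, a₂, a₃) | A₋ | F_X | Ī_X |
|---|---|---|---|---|---|---|---|---|
| U | 1,1,1 | 6 | 11/3 | 1 | 1.98, 5, 3.56 | 5.94 | 190 | 0.74–0.81 |
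| D | 3,3,3 | 2 | 11/9 | 3 | 0.44, 1.67, 1.19 | 1.98 | 184 | 2.22–2.41 |
| D | 4,3,3 | 7/4 | 10/9 | 3 | 0.35, 1.33, 1.93 | 1.72 | 184 | 2.46–2.68 |
| E | 3,3,3 | 2 | 4/3 | 3/2 | 1.2, 2, 0 | 1.98 | 92 | 1.55–1.65 |
| E | 4,4,3 | 5/3 | 11/10 | 2 | 1.18, 1.3, 0 | 1.65 | 92 | 1.92–2.05 |
| B | 3,3,3 | 10/3 | 32/15 | 3/2 | 0.46, 0, 8.18 | 3.25 | 208 | 1.31–1.44 |

*Table 2: The maximal integrals, bracketed by Eq. (13).*

Inserting Table 2 into Eqs. (4)–(6), we find for **all perturbative couplings and any tan β**

$$-1.08\le\Delta_Y\le1.22,\qquad -0.83\le\delta\ln M_U\le0.91,\qquad -0.10\le\delta\alpha_U^{-1}\le2.1 .\tag{15}$$

At small tan β the upper limit on Δ_Y becomes 1.10. With one-loop Yukawa running we may use Eq. (14), where S(0) ≤ 11x_*/3 in general and S(0) ≤ 7x_*/2 at small tan β. The two upper limits then become 1.04 and 0.94.

To express these as values of α₃ we adopt the RPC prediction 0.125 of ref. [1], of which the top coupling supplies Δ_Y ≈ 0.05 [7]. A different sparticle spectrum would change this starting point additively in 1/α₃. Thus 1/α₃(M_Z) ≈ 7.95 + Δ_Y, and Eq. (15) becomes

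$$0.109\lesssim\alpha_3(M_Z)\lesssim0.146 .\tag{16}$$

The prediction cannot be lowered by more than 13%, and it is only λ″ that contributes with the opposite sign. The unification scale cannot be raised by more than a factor of 2.5.

As a check, one λ′ at its perturbative limit has I_D = 0.74–0.81. This gives Δ_Y = 0.25–0.28, which is the 3% of ref. [1]. Even if the top coupling is also driven to its limit, one λ′ gives

$$\Delta_Y\le\frac{48\times0.81}{28\pi}\approx0.44 .$$

The measured α₃(M_Z) = 0.118 would need Δ_Y ≈ 0.52, so at small tan β and with this perturbative limit one λ′ cannot reach it.

## 5 Examples

We now include the top coupling and show that a large part of the allowed decrease is attained. In this section the Yukawa couplings are run at one loop. We neglect CKM mixing, and also the effect of λ_b and λ_τ on the running, as is appropriate for tan β ≲ 10.

### 5.1 Three Couplings and the Top Quark

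Consider

$$W_{RPV}=\lambda'_{131}L_1Q_3D_1+\lambda'_{223}L_2Q_2D_3+\lambda'_{312}L_3Q_1D_2 .\tag{17}$$

There is a U(1) symmetry under which the Q_j have charges (0, 1, 3) and the L_i have charges (−3, 2, 1). The singlets have the opposite charges and the Higgs fields are neutral. All anomalous dimensions are therefore diagonal, and H₁ does not mix with the leptons.

Let x₁, x₂, x₃ and x_t be the three squared couplings and λ_t², each divided by 16π². Let I₁, I₂, I₃ and I_t be their integrals. With a dot denoting d/ds,

$$\dot x_{2,3}=x_{2,3}(G_D-6x_{2,3}),\qquad \dot x_1=x_1(G_D-6x_1-x_t),\qquad \dot x_t=x_t(G_U-6x_t-x_1).\tag{18}$$

Initial values below x_* stay below x_*. Define

$$\ell=\tfrac16\ln(1+6x_*F_D)=0.742,\qquad \ell_t=\tfrac16\ln(1+6x_*F_U)=0.748 .$$

Then I₂ and I₃ can be chosen freely in [0, ℓ], while I₁ ≤ ℓ and I_t ≤ ℓ_t. If x₁(0) = x_*, Eq. (18) gives

$$e^{6I_1}=1+6x_*\int_0^{s_0}\mathcal E_D\,e^{-I_t(s)}ds\ge e^{6\ell-I_t},$$

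so that

$$I_1\ge\ell-\tfrac16I_t\ge0.617 .\tag{19}$$

We next check that the top mass can be reproduced. If x_t(0) = x_* ≥ x₁(0), then x_t ≥ x₁ at all s, because G_U ≥ G_D. Hence ẋ_t ≥ x_t(G_U − 7x_t), and

$$x_t(s_0)\ge\frac{x_*\mathcal E_U(s_0)}{1+7x_*F_U},\qquad I_t\ge\tfrac17\ln(1+7x_*F_U)=0.662 .\tag{20}$$

The first inequality gives λ_t(M_S) > 0.97.

The pair (x₁, x_t) forms a two-dimensional competitive system, so x_t(s₀) is strictly increasing in x_t(0) [12]. Every λ_t(M_S) ≤ 0.97, which covers tan β ≳ 2, is thus obtained from a unique perturbative x_t(0). This value depends continuously on x₁(0).

Eq. (18) also gives d(𝓔_U/x_t)/ds ≥ 6𝓔_U, with equality in the RPC model. Integrating from s up to s₀ at fixed λ_t(M_S) shows that x_t is nowhere smaller than its RPC value. Therefore δI_t ≡ I_t − I_t^{RPC} ≥ 0.

Now put all three couplings of Eq. (17) at their limit. At any such λ_t(M_S), the shift relative to the RPC model is

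$$\Delta\equiv\frac{30(I_1+I_2+I_3)+18\,\delta I_t}{28\pi}\ge\frac{30\,(2\ell+0.617)}{28\pi}>0.71 .\tag{21}$$

This lowers α₃(M_Z) from 0.125 to **below 0.115**, a decrease of more than 8%.

If the top coupling also starts at its limit, Eqs. (19) and (20) give

$$\Delta_Y\ge\frac{90\ell+13I_t}{28\pi}>0.85 .$$

At this order and small tan β, the maximum of Δ_Y over all couplings therefore lies between 0.85 and 0.94.

### 5.2 Bottom-Tau Unification

Let R_{b/τ} = λ_b(M_U)/λ_τ(M_U), and write its RPC value as e^{−r}. We assume 0 ≤ r ≤ 0.35. For orientation, R_{b/τ} ≈ 0.73 at tan β = 10 without threshold corrections [13], which is r ≈ 0.31.

The couplings x₁, x₂ and x₃ renormalise Q₃, D₃ and L₃ with coefficients 1, 2 and 3 respectively. Hence

$$\ln R_{b/\tau}=-r+u+I_2-\tfrac32I_3,\qquad u=\tfrac12(I_1+\delta I_t).\tag{22}$$

We construct a continuous family of couplings along which R_{b/τ} = 1.

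1. Set x₁ = 0. Increase I₂ from r to ℓ, with I₃ = ⅔(I₂ − r). At the starting point Δ = 30r/28π < 0.12.
2. Increase x₁(0) from 0 to x_*, with I₂ = min(ℓ, 3ℓ/2 + r − u) and I₃ = ⅔(I₂ + u − r). Since 0 ≤ u ≤ (ℓ + ℓ_t)/2 < 3ℓ/2, both I₂ and I₃ remain in [0, ℓ].

At the end of the path I₁ ≥ 0.617, and either I₂ = ℓ or I₃ = ℓ. If I₂ = ℓ, then

$$28\pi\Delta\ge30\big(\tfrac43I_1+\tfrac53\ell-\tfrac23r\big)>54.7 .$$

If I₃ = ℓ, then

$$28\pi\Delta=15I_1+75\ell+30r+3\,\delta I_t>64 .$$

By continuity, **every shift 0.12 ≤ Δ ≤ 0.62 can be obtained together with R_{b/τ} = 1.** This range includes Δ ≈ 0.47, which takes α₃(M_Z) from 0.125 to 0.118.

## 6 Conclusions

The two-loop running of a general set of RPV couplings is bounded by one scalar equation for each class, Eq. (8), and balanced couplings attain the bound. This extends the single-coupling results of refs. [1, 2] to the whole perturbative parameter space. At small tan β the largest direct effect of the λ′ couplings is three times that of one coupling. With the top quark included, α₃ can be lowered by more than 8%, and never by more than about 13%. The three couplings of Eq. (17) allow gauge and bottom-tau unification together.

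Three qualifications should be kept in mind:

- The bounds are sharp class by class. For the sum of all classes we have bracketed the maximum, to about 10% at one loop and small tan β, but have not found it exactly.
- The inequalities hold for any gauge trajectory obeying the conditions of section 2.2. The quoted numbers refer to the trajectory of section 4 and omit three-loop terms.
- We have not imposed laboratory limits on the examples, and order-one couplings to the light families would call for heavy sfermions. Such limits can only reduce the allowed set of couplings, so they cannot weaken Eq. (15).
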